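\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\begin{document}
\title{The tail of the two-pion source in hadronic cascades of any size and energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pion pair sources from hadronic transport models are fitted well by L\'evy-stable distributions, most recently in Be+Be and Xe+La collisions at SPS energies. The fitted index $\alpha<2$ is often read as the exponent of a power-law tail built up by rescattering. We derive the tail from relativistic kinetic theory, with elastic scattering, inelastic scattering and resonance decays, for any finite system that eventually dilutes in three dimensions. For bounded cross sections, the fraction of pairs separated by more than $r$ is at most of order $r^{-3}$, whereas a L\'evy source gives $r^{-\alpha}$. The exponent 3 is attained, and we express its exact coefficient through threshold reactions, final spectra and mean pair separations. The elastic part of this coefficient vanishes as the cube of the relative momentum. Cross sections obeying the $1/v$ law also exclude every $\alpha<2$. We further bound the effect of elastic rescattering on the source size, independently of the number of collisions. In a solvable core-plus-decay model, we prove that an apparent index below 2 arises without any power law and grows with the core size. These results give an analytic hadronic reference for the NA61/SHINE system-size scan.
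\end{abstract}

\section{Introduction}
Femtoscopy measures the space-time structure of particle emission in nuclear collisions~\cite{Lisa}. Measured pion correlations, including those of NA61/SHINE~\cite{NA61}, are described well by L\'evy-stable sources~\cite{CHZ,PHENIX}. Since the stability index $\alpha$ has been proposed as a signal of critical behavior~\cite{Critical}, it is important to know which source shapes ordinary hadronic dynamics can produce.

So far, this has been studied mainly by simulation. P\'orfy and R\'acz~\cite{PR} found that UrQMD sources in Be+Be and Xe+La are compatible with a L\'evy shape. Together with the Ar+Sc results~\cite{ArSc}, their index grows with system size at the top SPS energy. They suggest two origins for the tail, rescattering and resonance decays. The first goes back to the anomalous diffusion picture of Ref.~\cite{Anomalous} and the second to Bia{\l}as~\cite{Bialas}; the L\'evy walk of Ref.~\cite{Walk} includes both. Later studies show that the fitted index depends on the fitting method~\cite{Arpasi,Molnar}, with a median shift of 8\% in UrQMD, and Ref.~\cite{Molnar} notes that one index may describe the peak and the tail only approximately. On the analytic side, Ref.~\cite{Hydro} bounds the source of a perfect fluid by its pressure profile and finds sources that are L\'evy-like only over a finite range. That work does not treat the hadronic cascade.

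Here we determine the tail of the cascade source, for all system sizes and energies at once. We prove that it is never L\'evy-stable with $\alpha<2$, even for an infinite evolution time, and we calculate the tail that appears instead. The closest earlier results known to us concern the radii. These are unchanged by collisions in a special nonrelativistic solution of the Boltzmann equation~\cite{SAH}, and the interferometry volume is nearly conserved in numerical solutions~\cite{Amelin}. Slowly decaying distributions of decoupling times are also known~\cite{Knoll}. We are not aware of an earlier derivation of the pair-source tail.

Section~\ref{s:formalism} defines the observables, and Section~\ref{s:analysis} sets out the cascade and its kinematics. The results are stated and proved in Section~\ref{s:results}, and Section~\ref{s:summary} concludes.

\section{Femtoscopy}\label{s:formalism}
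We use $\hbar=c=1$ and the metric $(+,-,-,-)$. Let $S(x,p)$ be the distribution of last interaction points $x$ and momenta $p$ of pions with a given charge and mass $m$. For a pair, put $K=(p_1+p_2)/2$, $q=p_1-p_2$ and $Q^2=-q\cdot q$. The separation analyzed in Refs.~\cite{PR,ArSc,Walk} is
\begin{equation}\label{e:rho}
 \vec\rho=\Pi_K(x_1-x_2),\qquad \Pi_K x=\vec x-\frac{\vec K}{K_0}\,x_0 ,
\end{equation}
with components taken in the longitudinally comoving system (LCMS). The vector $\Pi_Kx$ is the spatial part of $x$ in the pair rest frame, with its out component divided by the Lorentz factor of the pair. It is therefore never longer than that spatial part.

Two pair sources must be distinguished. In both, the pions are drawn independently from $S$.
\begin{itemize}
\item The \emph{equal-momentum source} $D_0(\vec\rho,K)$ has $p_1=p_2=K$. It enters the correlation function in the smoothness approximation~\cite{Lisa}.
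\item The \emph{binned source} $D(\vec\rho)$ contains all pairs with momenta in a bounded, symmetric acceptance $\mathcal A$. It is the kind of source reconstructed in simulations, where $\mathcal A$ is set by the rapidity, $p_\text{T}$, $K_\text{T}$ and $q_\text{LCMS}$ cuts. We write $P(r)$ for the fraction of accepted pairs with $\rho=|\vec\rho\,|>r$.
\end{itemize}

The spherical L\'evy source has the Fourier transform $\exp(-\frac12|\vec\zeta R|^\alpha)$. For $\alpha<2$, its well-known large-distance behavior corresponds to
\begin{equation}\label{e:levytail}
 P_{\mathcal L}(r)\simeq\frac{\Gamma(\alpha+2)\sin(\pi\alpha/2)}{\pi\alpha}\left(\frac Rr\right)^{\alpha}.
\end{equation}
Its moments of order $\alpha$ and higher diverge. The same holds for three unequal radii.

\section{Cascade model and analysis}\label{s:analysis}

\subsection{Event evolution}
We choose the origin so that all interactions lie inside its forward light cone, and write $x=\tau U$ with $U\cdot U=1$. ``Comoving'' refers to the frame with four-velocity $U$. This is a choice of coordinates and assumes nothing about the flow. The evolution before some time $\tau_0>0$ is arbitrary and may contain strings or a fluid. For $\tau\ge\tau_0$ we assume the following.
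\begin{enumerate}
\item[(A1)] \emph{Vertices.} Hadrons have masses in $[m,M]$ and move on straight lines between pointlike vertices. A vertex is a binary collision or a decay. It conserves four-momentum and has a bounded number of products, which may include noninteracting photons or leptons. There are finitely many stable species. Unstable hadrons have exponentially distributed proper lifetimes with bounded means, and decay chains have bounded length.
\item[(A2)] \emph{Finite system.} The mean number of hadrons and the moments of their comoving momenta are bounded on every finite interval of $\tau$.
\item[(A3)] \emph{Dilution.} The comoving hadron density is at most $\kappa/\tau^3$, for some constant $\kappa$.
\item[(A4)] \emph{Collisions.} Hadrons have phase-space densities and collide at the rates of the classical Boltzmann equation, with cross sections $\sigma\le\sigma_\text{max}$.
\end{enumerate}
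We also consider the weaker assumption (A4$'$), which requires only $\sigma v_\text{rel}\le\sigma_\text{max}$ and so allows the $1/v$ law of exothermic reactions. Neither $\kappa$ nor $\sigma_\text{max}$ needs to be small. A long-lived hadron such as the $\eta$ may be counted as stable or as unstable.

Sums over hadrons or collisions denote ensemble means. The letter $C$ denotes constants that may depend on the system, the acceptance and the order of a moment, but not on $\tau$ or $r$.

\subsection{Reconstruction of the pair source}
For a hadron of mass $m_i$ and four-velocity $u$, decompose its position as
\begin{equation}
 x=\xi+s\,u,\qquad s=u\cdot x,\qquad \xi\cdot u=0,\qquad b^2=-\xi\cdot\xi=s^2-\tau^2 .
\end{equation}
In free flight the \emph{offset} $\xi$ is constant, and $s$ grows by the elapsed proper time. The comoving Lorentz factor, speed and momentum are
\begin{equation}\label{e:comoving}
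 \gamma=\frac s\tau,\qquad v=\frac bs\le\frac b\tau,\qquad k=\frac{m_i b}{\tau}.
\end{equation}
We will often use $\max(\tau,b)\le s\le\tau+b$. For a final pion, $s$ is evaluated at its emission point.

Since $p_{1,2}=K\pm q/2$ and $\Pi_KK=0$, Eq.~\eqref{e:rho} becomes
\begin{equation}\label{e:split}
 \vec\rho=\Pi_K(\xi_1-\xi_2)+\frac{s_1+s_2}{2m}\,\Pi_Kq .
\end{equation}
The first term depends only on the two outgoing trajectories. The second records where the last vertices lie along them, and it is absent at $q=0$. A late collision can therefore occur far from the fireball without producing a large $\rho$.

In the pair rest frame, each pion has Lorentz factor $\gamma_Q=(1+Q^2/4m^2)^{1/2}$, so the spatial part of $\xi_i$ has length at most $\gamma_Qb_i$. Within the acceptance, this gives
\begin{equation}\label{e:rhobound}
 |\Pi_Kx_i|\le\gamma_Qb_i+\frac{Q}{2m}s_i\le Cs_i .
\end{equation}

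Two estimates control the cascade. In a collision, an asterisk marks the partner with the larger comoving speed, which also has the larger $s$ and $b$. We set $\theta=1$ under (A4) and $\theta=0$ under (A4$'$).

\begin{lemma}\label{l:rate}
Let $c_0=2\kappa\sigma_\text{max}$. Every hadron collides at a rate of at most $c_0/\tau^3$. For any nonnegative function $\phi$ of the state of a hadron,
\begin{equation}\label{e:rate}
 \frac{d}{d\tau}\sum_{\text{collisions before }\tau}\phi_*\le\frac{c_0}{\tau^3}\sum_{\text{hadrons at }\tau}v^\theta\phi .
\end{equation}
\end{lemma}
\begin{proof}
In the comoving frame, the rate is the density of partners times the mean of $\sigma v_\text{M}$, where $v_\text{M}^2=|\vec v_1-\vec v_2|^2-|\vec v_1\times\vec v_2|^2$ defines the M{\o}ller velocity. It obeys $v_\text{M}\le2v_*$ and $v_\text{M}=(1-\vec v_1\cdot\vec v_2)v_\text{rel}\le2v_\text{rel}$. Both claims now follow from (A3).
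\end{proof}

To each hadron we attach its \emph{decay tree}: the hadron itself and the descendants it would have if none of them collided again. The actual decay history is the part of this tree that is not cut off by collisions. For a member of the tree, let $\hat s$ be its value of $s$ at decay if it is unstable, and at birth if it is stable. Initial hadrons count as born at $\tau_0$.

\begin{lemma}\label{l:tree}
For every $n\ge0$, the mean sum of $\hat s^n$ over the decay trees of the products of a collision is at most $Cs_*^n$. The corresponding sum for the initial hadrons is finite.
\end{lemma}
\begin{proof}
At a vertex, $\sum p\cdot x$ is conserved and every term is positive. Each produced hadron thus has a value of $s$ at most $2M/m$ times the largest incoming one. Between birth and decay, $s$ grows by the proper lifetime. The trees have bounded size, so each $\hat s$ is at most $C$ times the sum of $s_*$ and a bounded number of lifetimes. The lifetimes have bounded moments, which can be absorbed into $C$ because $s_*\ge\tau_0$. For the initial hadrons, the same argument and (A2) give a finite sum.
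\end{proof}

\subsection{Systematic limitations}
The theorems concern the kinetic theory defined above. A code such as UrQMD approximates its local collisions by a geometric criterion of finite range, and we do not estimate the difference. Coulomb forces, mean fields and quantum-statistical factors in the collision term are omitted.

Assumption (A3) states that the system eventually expands in three dimensions, and we do not derive it from the dynamics. It does not presuppose a light tail. As the proof of Theorem~\ref{t:exact} shows, $\tau^3$ times the density is an integral over a vector of length $b$. Hence (A3) holds for free hadrons whose phase-space density is bounded by any integrable function of $b$, including a L\'evy distribution.

Finally, the constants $C$ grow with the opacity and with the longest lifetime. The asymptotic results do not say where the asymptotic regime begins, and they do not contradict good L\'evy fits over a finite range.

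\section{Results}\label{s:results}
Table~\ref{tab:tails} summarizes the tails derived below. The exponents depend on neither the system size nor the collision energy.

\begin{table}[h]
\centering
\caption{Large-distance behavior of the pair source.}
\label{tab:tails}
\begin{tabular}{l|c}
\hline
Case & Fraction of pairs beyond $r$\\ \hline\hline
L\'evy source & $\propto r^{-\alpha}$, $\alpha<2$\\
Binned source, $1/v$ cross sections allowed & $O(r^{-2})$\\
Binned source, bounded cross sections & $O(r^{-3})$, attained\\
Equal momenta, slow collisions elastic & below every power of $r$\\ \hline
\end{tabular}
\end{table}

\subsection{L\'evy stability index}
Hadrons that meet at a late time have nearly equal velocities, unless one of them has a large offset. Large offsets, in turn, can be created by late inelastic collisions. The first theorem shows that this feedback stays bounded at any opacity.

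\begin{theorem}\label{t:bound}
Assume (A1)--(A3).
\begin{enumerate}
\item[(a)] Under (A4), $P(r)\le Cr^{-3}$. For almost every $K$, all moments of $D_0$ of order below 3 are finite.
\item[(b)] Under (A4\,$'$), the same holds with 3 replaced by 2.
\item[(c)] Under either assumption, suppose that two stable hadrons scatter only elastically below some positive relative speed. Then, for almost every $K$, all moments of $D_0$ are finite.
\end{enumerate}
In particular, neither $D$ nor, for almost every $K$, $D_0$ is L\'evy-stable with $\alpha<2$.
\end{theorem}

\begin{proof}
\emph{Parts (a) and (b).} Define
\begin{equation}
 B_n(\tau)=\sum_{\text{hadrons at }\tau}b^n,\qquad J_n(\tau)=\sum_{\text{collisions before }\tau}s_*^n .
\end{equation}
Both are finite at finite $\tau$, by (A2) and Lemma~\ref{l:rate}. Every hadron present at $\tau$ belongs to the decay tree of an initial hadron or of a product of an earlier collision. Since $b\le\hat s$, Lemma~\ref{l:tree} gives
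\begin{equation}\label{e:BJ}
 B_n\le C(1+J_n).
\end{equation}
For $n\ge\theta$, we have $v^\theta s^n=b^\theta s^{n-\theta}\le C(\tau^{n-\theta}b^\theta+b^n)$. Equations~\eqref{e:rate} and~\eqref{e:BJ} then yield
\begin{equation}\label{e:gronwall}
 \frac{dJ_n}{d\tau}\le C\tau^{n-\theta-3}(1+J_\theta)+C\tau^{-3}(1+J_n).
\end{equation}
Take $n=\theta$ first. As $\tau^{-3}$ is integrable, Gr\"onwall's inequality shows that $J_\theta$ and $B_\theta$ are bounded for all time. Inserting this into Eq.~\eqref{e:gronwall} and applying Gr\"onwall's inequality again gives
\begin{equation}\label{e:moments}
 B_{1+\theta}(\tau)\le C,\qquad 1+J_{3+\theta}(\tau)\le C\tau .
\end{equation}
By Eq.~\eqref{e:rate} with $\phi=1$ and $v\le b/\tau$, the number of collisions after a time $T$ is at most
\begin{equation}\label{e:late}
 c_0\int_T^\infty d\tau\,\tau^{-3-\theta}B_\theta(\tau)\le CT^{-2-\theta}.
\end{equation}

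Call a final pion \emph{early} if the last collision in its ancestry precedes $T$, or if there is no such collision after $\tau_0$. By Lemma~\ref{l:tree} and Eq.~\eqref{e:moments}, the sum of $s^{3+\theta}$ over early pions is at most $CT$. Markov's inequality gives
\begin{equation}\label{e:early}
 N_\text{early}(s>r)\le CT\,r^{-3-\theta}.
\end{equation}
The remaining pions number at most $CT^{-2-\theta}$, by Eq.~\eqref{e:late} and the bounded size of the trees. Choosing $T=r$, we obtain
\begin{equation}\label{e:single}
 N(s>r)\le Cr^{-2-\theta}.
\end{equation}
By Eq.~\eqref{e:rhobound}, $\rho>r$ requires $s_1>r/C$ or $s_2>r/C$, which proves the bound on $P$.

Equation~\eqref{e:single} also shows that the sum of $s^n$ over final pions is finite for $n<2+\theta$. By Fubini's theorem, the corresponding moment at fixed momentum is finite for almost every momentum. The claim for $D_0$ follows because $\rho\le b_1+b_2\le s_1+s_2$ at $q=0$. In both cases, the moment of any order $\alpha<2$ is finite, which is incompatible with Eq.~\eqref{e:levytail}.

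\emph{Part (c).} Give a hadron the weight $w=b$ if it is stable and $w=s$ if it is unstable. Choose $v_0>0$ such that collisions of stable hadrons with $v_*<v_0$ are elastic. There are three types of collision.
\begin{itemize}
\item One partner, say the first, is unstable. Then $s_1=w_1$ and $s_2\le\tau+b_2\le w_1+w_2$, so $s_*\le w_1+w_2$.
\item Both are stable and $v_*\ge v_0$. Then $s_*\le w_*/v_0$.
\item Both are stable and $v_*<v_0$. The products are stable, and energy conservation gives $\gamma'-1\le c(\gamma_*-1)$ for each of them, with $c=2M/m$. This implies $\gamma'+1\le c(\gamma_*+1)$. Multiplying the two inequalities gives $b'\le cb_*$.
\end{itemize}
We apply Lemma~\ref{l:tree} to the first two types. In all three cases, the largest values of $w^n$ reached by the members of the product trees have a mean sum of at most $C(w_1^n+w_2^n)$. Let $Z_n(\tau)$ be the sum of $w^n$ over the hadrons at $\tau$. Lemma~\ref{l:rate} gives
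\begin{equation}
 Z_n(\tau)\le C+C\int_{\tau_0}^\tau\frac{d\tau'}{\tau'^3}\,Z_n(\tau').
\end{equation}
Hence $Z_n$ is bounded for every $n$. By Fatou's lemma, the sum of $b^n$ over final pions is finite. The conclusion follows as before from $\rho\le b_1+b_2$.
\end{proof}

We next calculate the coefficient of the $r^{-3}$ tail. This requires one regularity condition.
\begin{enumerate}
\item[(A5)] \emph{Threshold limits.} For each pair $i,j$ of stable species, the cross section tends to a limit $\sigma_{ij}$ as $v_\text{rel}\to0$. The mean velocity distribution of the analyzed pions that one such collision yields, after all decays, converges weakly to a limit that is isotropic in the rest frame of the collision.
\end{enumerate}
Let $h_{ij}(du|U)$ be this limit, boosted to four-velocity $U$ and normalized to the pion yield. We use the invariant measure $du=d^3u/u_0$. Let $F_i(u,\xi)$ be the final distribution of species $i$ with respect to $du\,d^3\xi$, with $\xi$ taken in the rest frame of $u$. Define
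\begin{align}
 \nu_i(u)&=\int d^3\xi\,F_i(u,\xi)=m_i^2\,E\frac{dN_i}{d^3p},\\
 d_{ij}(u)&=\frac1{\nu_i\nu_j}\int d^3\xi\,d^3\xi'\,F_i(u,\xi)F_j(u,\xi')\,|\xi-\xi'|,\\
 \Lambda_{ij}(u)&=\frac{\sigma_{ij}\,\nu_i(u)\,\nu_j(u)\,d_{ij}(u)}{1+\delta_{ij}} .
\end{align}
Thus $\nu_i$ is the invariant spectrum, and $d_{ij}$ is the mean rest-frame separation of $ij$ pairs with equal velocities.

\begin{theorem}\label{t:exact}
Assume (A1)--(A5), and let $N_{\mathcal A}=\int_{\mathcal A}du_1du_2\,\nu_\pi(u_1)\nu_\pi(u_2)>0$. If the boundary of $\mathcal A$ carries no weight in the following integral, then
\begin{multline}\label{e:exact}
 \lim_{r\to\infty}r^3P(r)=\frac{2}{3N_{\mathcal A}}\sum_{i\le j}\int dU\,\Lambda_{ij}(U)\\
 \times\int_{\mathcal A}h_{ij}(du_1|U)\,du_2\,\nu_\pi(u_2)\,|\Pi_KU|^3 .
\end{multline}
The elastic channels contribute to this limit the amount
\begin{equation}\label{e:elastic}
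 \left\langle\big[V(u_1)+V(u_2)\big]\frac{|\Pi_Kq|^3}{(2m)^3}\right\rangle_{\!\mathcal A},\qquad
 V(u)=\frac13\sum_j\sigma^\text{el}_{\pi j}\,\nu_j(u)\,d_{\pi j}(u),
\end{equation}
where the average is over accepted pairs.
\end{theorem}

\begin{proof}
\emph{Step 1: the late collision rate.} By Eq.~\eqref{e:late} and the bounded size of the trees, the mean total number of vertices is finite. The labels $(u,\xi)$ change only at vertices. The distributions of the stable species therefore converge to $F_i$ in $L^1$, and the number $N_\text{unst}(\tau)$ of unstable hadrons tends to zero.

At time $\tau$, label a hadron instead by $U$ and $\vec b=\tau\vec k/m_i$, and call the resulting density $g_i(U,\vec b,\tau)$. The change of labels is
\begin{equation}
 U=\frac{\xi+su}{\tau},\qquad \vec b=\tau u-sU=-\frac{s\xi+b^2u}{\tau},\qquad s=\sqrt{\tau^2+b^2},
\end{equation}
where $\vec b$ is regarded as a four-vector orthogonal to $U$. Liouville's theorem gives $dU\,d^3b=du\,d^3\xi$. The map and its inverse tend to the reflection $(u,\xi)\mapsto(u,-\xi)$, uniformly on compact sets. Approximating $F_i$ by continuous functions of compact support, we obtain $g_i(U,\vec b,\tau)\to F_i(U,-\vec b)$ in $L^1$. The comoving volume element is $\tau^3dU$, so (A3) reads $\sum_i\int d^3b\,g_i\le\kappa$. With this bound, the products $g_i(U,\vec b)\,g_j(U,\vec b')$ also converge in $L^1$.

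The number of $ij$ collisions satisfies
\begin{equation}\label{e:collrate}
 \tau^4\frac{dN_{ij}}{d\tau\,dU}=\frac1{1+\delta_{ij}}\int d^3b\,d^3b'\,g_i\,g_j\,\sigma\,\tau v_\text{M}.
\end{equation}
For $b,b'\le L$, the factor $\sigma\tau v_\text{M}$ tends uniformly to $\sigma_{ij}|\vec b-\vec b'|$. After integration over $U$, the region $\max(b,b')>L$ contributes at most $c_0B_2/L\le C/L$, by Eqs.~\eqref{e:rate} and~\eqref{e:moments}. Collisions with an unstable partner and $b,b'\le L$ contribute at most $c_0LN_\text{unst}(\tau)$. Let $\tau\to\infty$ and then $L\to\infty$. It follows that Eq.~\eqref{e:collrate} converges to $\Lambda_{ij}(U)$ in $L^1(dU)$, and that only stable partners with vanishing relative speed contribute.

\emph{Step 2: one distant pion.} Let $H(r)$ be the number of accepted ordered pairs with $|\Pi_Kx_1|>r$, and fix a small $\delta>0$. By Eqs.~\eqref{e:rhobound} and~\eqref{e:early} with $T=\delta r$, early pions contribute at most $C\delta r^{-3}$ to $H$.

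There are $O(r^{-3})$ collisions after $\delta r$. By Lemma~\ref{l:rate}, the probability that a member of their trees collides again is $O(r^{-2})$, so further collisions do not affect the leading term. Near threshold, the products have bounded energies in the frame $U$, and their decay flights are bounded in probability. An accepted pion from a collision at $\tau=tr$ therefore has $\Pi_Kx_1/r=t\,\Pi_KU+o(1)$ in probability. Its limiting velocity distribution is $h_{ij}$, and $|\Pi_KU|$ is bounded.

By Step 1, these collisions are asymptotically distributed as $r^{-3}t^{-4}dt\,\Lambda_{ij}dU$. For small enough $\delta$,
\begin{equation}
 \int_\delta^\infty\frac{dt}{t^4}\,\Theta\big(t|\Pi_KU|-1\big)=\frac13|\Pi_KU|^3 .
\end{equation}
Letting $r\to\infty$ and then $\delta\to0$, we find that $r^3H(r)$ tends to $N_{\mathcal A}/2$ times the right side of Eq.~\eqref{e:exact}.

\emph{Step 3: the pair.} We use the standard argument that a heavy-tailed sum is dominated by one term~\cite{Feller}. By independence and Eq.~\eqref{e:single}, only $O(r^{-6})$ pairs have both $|\Pi_Kx_1|$ and $|\Pi_Kx_2|$ above $\delta r$. For all other pairs we use the triangle inequality, which gives
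\begin{equation}
 2H\big((1+\delta)r\big)-O(r^{-6})\le N_{\mathcal A}P(r)\le2H\big((1-\delta)r\big)+O(r^{-6}).
\end{equation}
The limits $r\to\infty$ and $\delta\to0$ prove Eq.~\eqref{e:exact}.

An elastic collision at threshold leaves each pion with $u_1=U$, so that $\Pi_KU=\Pi_Kq/2m$. For identical pions, the yield of two cancels the factor $1+\delta_{ij}$. Symmetrizing in the two pions gives Eq.~\eqref{e:elastic}.
\end{proof}

All terms of Eq.~\eqref{e:exact} are nonnegative. A nonzero elastic threshold cross section between the analyzed pions thus makes the limit positive, and the exponent in Theorem~\ref{t:bound}(a) cannot be improved. Elastic rescattering does produce a power law in the binned source. However, $|\Pi_Kq|\le Q$, so this power law exists only because the relative-momentum window is finite.

To indicate its size, take the illustrative values $\sigma^\text{el}=10$~mb, $\sum_j\nu_j=20$, $d=15$~fm and $|\Pi_Kq|=m$. Equation~\eqref{e:elastic} then equals $25$~fm$^3$, which corresponds to a pair fraction of $2.5\times10^{-5}$ beyond 100~fm. A L\'evy source with $\alpha=1$ and $R=10$~fm has about 6\% of its pairs there.

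It remains to see how fits can return $\alpha<2$. Resonance decays are known to lower the fitted index in model calculations~\cite{Cimerman}. In the rest frame of the pion, a decay displaces the emission point by an exponentially distributed distance. Its mean is $p^*/(m\Gamma_\text{res})$, where $p^*$ is the decay momentum and $\Gamma_\text{res}$ is the width~\cite{LP}. This length does not depend on the size of the system.

Consider the following model for one component of the emission point, such as the side component. It is the sum of a Gaussian core of standard deviation $R_0>0$ and an independent displacement $aX$. Here $X$ is exponential with unit mean, and $a$ is an independent random length with a symmetric distribution. Direct pions have $a=0$, and $a\ne0$ occurs with positive probability. We define $R_\text{eff}$ and $\alpha_\text{eff}$ by matching $\exp(-\frac12|\zeta R|^\alpha)$ to the Fourier transform of the pair source, in value and slope, at the point where it equals $e^{-1/2}$.

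\begin{proposition}\label{p:apparent}
For any fixed distribution of $a$,
\begin{equation}
 \frac{4R_0^2}{R_\text{eff}^2}<\alpha_\text{eff}<2 .
\end{equation}
Both $\alpha_\text{eff}$ and $R_\text{eff}$ increase strictly with $R_0$, and $\alpha_\text{eff}\to2$ as $R_0\to\infty$.
\end{proposition}
\begin{proof}
With $z=\zeta^2$, the Fourier transform is $\exp[-R_0^2z-\psi(z)]$, where
\begin{equation}
 \psi(z)=-2\ln\left\langle\frac1{1+za^2}\right\rangle=-2\ln\left\langle e^{-za^2X}\right\rangle .
\end{equation}
Under the weight $e^{-za^2X}$, the mean and variance of $a^2X$ are $\psi'/2$ and $-\psi''/2$. Hence $\psi'>0$ and $\psi''<0$ for $z>0$, and $\psi(0)=0$. The matching point $z=R_\text{eff}^{-2}$ solves $R_0^2z+\psi(z)=\frac12$, so it decreases strictly to zero as $R_0$ grows. Matching the slopes gives
\begin{equation}
 \alpha_\text{eff}=4z\,(R_0^2+\psi')=2-4(\psi-z\psi').
\end{equation}
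The first form proves the lower bound. By concavity, $0\le\psi-z\psi'\le\psi$, so $\psi-z\psi'$ vanishes as $z\to0$. Its derivative is $-z\psi''>0$. The other claims follow.
\end{proof}

This trend agrees with the ordering $\alpha_\text{Be+Be}<\alpha_\text{Ar+Sc}<\alpha_\text{Xe+La}$ found at the top SPS energy in Ref.~\cite{PR}, and it needs no power law. The comparison is qualitative, since the model neglects correlations between the core and the decays, and the matching replaces a fit.

\subsection{L\'evy scale parameter}
Under (A4), the source has a finite variance, which defines its size without a fit. At equal momenta, $\rho\le|\xi_1-\xi_2|$, so $\langle\rho^2\rangle\le2\langle b^2\rangle$. Averaging over the spectrum of the $N_\pi$ final pions gives
\begin{equation}
 \overline{\langle\rho^2\rangle}\le\frac{2I}{mN_\pi},\qquad I=\sum_im_ib_i^2 ,
\end{equation}
where $i$ now labels individual hadrons. In the nonrelativistic limit, $I$ becomes $\sum m_i|\vec x_i-\vec v_it|^2$, a classical invariant of local elastic collisions. The next result is a relativistic counterpart. It is not asymptotic, and it needs no assumption on densities or cross sections. Let $\varepsilon_i=(m_i^2+k_i^2)^{1/2}-m_i$ and $W=\sum_i\varepsilon_i$.

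\begin{theorem}\label{t:scale}
Suppose that all vertices between $\tau_1$ and $\tau_2$ are elastic collisions, and that $\sum_i\varepsilon_i^2\le W^2/N_0$ on this interval for a constant $N_0>0$. If $W(\tau_1)>0$, then
\begin{equation}\label{e:scale}
 \frac1\chi\le\frac{I(\tau_2)}{I(\tau_1)}\le\chi,\qquad \chi=1+\frac{W(\tau_1)}{2N_0m}.
\end{equation}
\end{theorem}
\begin{proof}
By Eq.~\eqref{e:comoving}, $I=\tau^2\sum_i(2\varepsilon_i+\varepsilon_i^2/m_i)$. With $\omega=W/N_0$, this gives
\begin{equation}
 I_-\equiv2\tau^2W\le I\le\frac{N_0}{m}\,\tau^2\omega(\omega+2m)\equiv I_+ .
\end{equation}
Colliding hadrons share the same comoving frame, so elastic collisions conserve $W$. In free flight $k_i\propto1/\tau$, and therefore
\begin{equation}\label{e:W}
 \tau\frac{dW}{d\tau}=-2W+\sum_i\frac{\varepsilon_i^2}{\varepsilon_i+m_i}.
\end{equation}
The last term is nonnegative, so $I_-$ never decreases.

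The function $f(\varepsilon)=\varepsilon/(\varepsilon+m)$ is increasing and concave. Jensen's inequality with weights $\varepsilon_i/W$ bounds the last term of Eq.~\eqref{e:W} by $Wf(\sum_i\varepsilon_i^2/W)\le Wf(\omega)$. Hence
\begin{equation}
 \tau\frac{d\omega}{d\tau}\le-\frac{\omega(\omega+2m)}{\omega+m},
\end{equation}
which is equivalent to $dI_+/d\tau\le0$. Both $I(\tau_1)$ and $I(\tau_2)$ thus lie between $I_-(\tau_1)$ and $I_+(\tau_1)=\chi I_-(\tau_1)$.
\end{proof}

The proof also applies to a single event, where $N_0=1$ is always allowed. The offsets in a purely elastic event are therefore bounded in terms of its initial state, however many collisions occur.

When the energy is shared among $N$ hadrons, the bound does not grow with $N$. For a thermal distribution, $\langle\varepsilon\rangle^2/\langle\varepsilon^2\rangle$ is $3/5$ in the nonrelativistic limit and $3/4$ in the ultrarelativistic limit. If this ratio stays above $1/2$ and initially $\langle\varepsilon\rangle\le2m$, then $\chi\le3$. Elastic rescattering then changes the mass-weighted root-mean-square offset by at most a factor of $\sqrt3$. In a L\'evy flight with independent steps, by contrast, the scale grows without bound with the number of steps.

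\subsection{Correlation strength}
The intercept $\lambda$ is obtained by extrapolating a function that behaves as $1-\frac12|\zeta R|^\alpha$ near the origin. The Fourier transform of the cascade source has no such term. Under (A1)--(A4),
\begin{equation}\label{e:intercept}
 \int d^3\rho\,D(\vec\rho)\cos(\vec\zeta\cdot\vec\rho)=1-\tfrac12\big\langle(\vec\zeta\cdot\vec\rho)^2\big\rangle+O(\zeta^3).
\end{equation}
Indeed, $|\cos t-1+t^2/2|\le\min(t^2,t^4)$, so the remainder is at most
\begin{equation}
 4\zeta^4\int_0^{1/\zeta}dr\,r^3P(r)+2\zeta^2\int_{1/\zeta}^\infty dr\,rP(r)\le C\zeta^3 ,
\end{equation}
by Theorem~\ref{t:bound}(a).

This affects the meaning of the fitted strength $\lambda^*$. If a L\'evy fit reproduces the fraction of pairs below some $\rho_\text{max}$, then
\begin{equation}
 \lambda^*=\frac{1-P(\rho_\text{max})}{1-P_{\mathcal L}(\rho_\text{max})}.
\end{equation}
The denominator comes entirely from the extrapolated L\'evy tail, whose asymptotic form is excluded by Theorem~\ref{t:bound}. For $\alpha=1$ and $\rho_\text{max}=10R$, it raises $\lambda^*$ by about 7\% above the fraction of pairs inside $\rho_\text{max}$. This is comparable to the 7--8\% correction for missing weak decays estimated in Ref.~\cite{PR}.

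\section{Summary and outlook}\label{s:summary}
We have derived the large-distance behavior of the two-pion source of a finite hadronic cascade that dilutes in three dimensions. With bounded cross sections, the fraction of pairs beyond $r$ falls at least as fast as $r^{-3}$, and Eq.~\eqref{e:exact} gives the exact coefficient. No combination of rescattering and decays allowed by our assumptions gives a L\'evy-stable source with $\alpha<2$. If slow collisions are elastic, the equal-momentum source has no power-law tail at all.

Within this kinetic theory, a fitted index is therefore a shape parameter of a finite range of distances. L\'evy fits remain useful, but their results should be compared between systems, and with data, using matched ranges and methods. The core-plus-decay model shows that the index can grow with system size even when the decay lengths are fixed.

These results can be tested with existing codes. With only elastic channels, $r^3P(r)$ should approach Eq.~\eqref{e:elastic}, whose inputs can all be taken from the same run. In the full cascade, the fitted index cannot remain accurate as the range is extended, although decay lengths may postpone its failure. The main open problems are to derive the dilution bound from the dynamics, to locate the onset of the asymptotic regime, and to include Coulomb forces.

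\end{document}
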